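\documentclass[11pt]{amsart}
\usepackage{amssymb, latexsym}

\numberwithin{equation}{section}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Rmk}[equation]{Remark}

\newcommand{\g}{\mathfrak g}
\newcommand{\hg}{\hat{\mathfrak g}}
\newcommand{\hh}{\hat{\mathfrak h}}
\newcommand{\hn}{\hat{\mathfrak n}}
\newcommand{\U}{\mathcal U}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\vac}{\mathbf 1}
\newcommand{\tL}{\widetilde L}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ev}{\operatorname{ev}}

\begin{document}

\title[Type $G$ affine VOA at one-third levels]
{A short proof of rationality in the category $\mathcal O$ \\ for type $G$ affine vertex operator algebras \\ at one-third levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

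\begin{abstract}
We consider the simple vertex operator algebra $L(k,0)$ of type $G_2^{(1)}$ at an admissible level $k$ with denominator three. We give a short proof that it has finitely many irreducible weak modules from the category $\mathcal O$ and that all its weak modules from this category are completely reducible, and we list the irreducible ones. These results are due to Axtell and Lee for $k=-\frac53,-\frac43,-\frac23$, and to Arakawa in general. Our proof uses a single coefficient of a singular vector and complex powers of two Chevalley generators. It needs no expanded singular vectors, no computer algebra and no semi-infinite cohomology.
\end{abstract}

\maketitle

\section*{Introduction}

Affine Lie algebras supply a basic family of vertex operator algebras (VOA). At each non-critical level $k$, the vacuum module $N(k,0)$ and its irreducible quotient $L(k,0)$ are VOA's, and one asks which highest weight modules of level $k$ are modules for $L(k,0)$. For a positive integer $k$, the answer is the integrable ones.

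Kac and Wakimoto \cite{KW1,KW2} introduced the larger class of \emph{admissible levels}. Adamovi\'c and Milas \cite{AM} conjectured that at these levels $L(k,0)$ is \emph{rational in the category $\mathcal O$}: it has finitely many irreducible weak modules from $\mathcal O$, and every weak module from $\mathcal O$ is completely reducible. Type $A_1^{(1)}$ was settled in \cite{AM,DLM}. Half-integer levels were treated by Adamovi\'c \cite{A1} in type $C_l^{(1)}$ and by Per\v se \cite{P,P1} in types $B_l^{(1)}$ and $A_l^{(1)}$. For type $G_2^{(1)}$, Axtell and Lee \cite{AL} proved the conjecture at $k=-\frac53,-\frac43,-\frac23$, and Axtell \cite{Ax} extended the finiteness statement to all admissible one-third levels.

These works rest on the $A(V)$-theory of \cite{FZ,Z}. One writes out a singular vector, extracts polynomials from its image in $\U(\g)$, and finds their common zeros. In type $G_2^{(1)}$ the calculations are long. Arakawa \cite{Ar} later proved the whole conjecture by another method. He reduces to the classification for $A_1^{(1)}$ by means of semi-infinite restriction functors, and obtains the existence of the modules from a theorem of Frenkel and Malikov.

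In this paper we give a short proof for type $G_2^{(1)}$ which treats all admissible one-third levels at once. We encode a highest weight by three numbers $(x_1,x_2,x_3)$ with sum $3k+12$. We construct a singular vector by the formula of Malikov, Feigin and Fuchs and read off one coefficient (Proposition \ref{prop-sing}). From this we derive three rules for the highest weights of $L(k,0)$-modules (Proposition \ref{prop-rules}): $x_1$ is a positive integer; neighbouring entries may be interchanged unless they increase by a positive multiple of $3$; and $x_1-x_2$ is not a nonnegative multiple of $3$. The first two rules give finiteness (Theorem \ref{thm-main}). With the third, they give complete reducibility (Theorem \ref{thm-semisimple}) and the classification (Theorem \ref{thm-class}). Besides standard facts on affine VOA's, the only theorem we quote is the complete reducibility criterion of Kac and Wakimoto, which is also used in \cite{AL}.

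Several ingredients are known. Complex powers of root vectors come from \cite{MFF}, the induction in Lemma \ref{lem-step} goes back to Shapovalov \cite{S}, and the twisted localization that gives them a meaning is that of Deodhar and Mathieu \cite{D,M}. Gorelik and Serganova \cite{GS} used this localization to extend Arakawa's theorem to $\mathfrak{osp}(1|2l)^{(1)}$. The first rule corresponds to the polynomial $p_1$ of \cite{AL}. The second is Arakawa's affine form \cite{Ar} of a lemma of Duflo and Joseph, which we reprove. What appears to be new is that one coefficient suffices, together with the proof of the third rule, in which the exponent of a root vector is taken in $\C[z]/(z^2)$. The argument depends on the denominator being three, and we do not claim a new proof of the general theorem of \cite{Ar}.

\section{Preliminaries}

\subsection{Affine Lie algebras}

Let $\g=\mathfrak n_-\oplus\mathfrak h\oplus\mathfrak n_+$ be a finite-dimensional simple Lie algebra over $\C$, with invariant form normalized so that long roots have square length $2$. Let
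\[ \hg=\g\otimes\C[t,t^{-1}]\oplus\C K\oplus\C d=\hn_-\oplus\hh\oplus\hn_+ \]
be its affine Lie algebra. We write $X(l)=X\otimes t^l$ and $\hg_+=\g\otimes t\C[t]$. The symbols $\delta$, $\rho$, $\Lambda_0$ have their usual meaning \cite{K}, and $\Z_+=\{0,1,2,\dots\}$. For a simple root $\eta$, let $e_\eta,h_\eta,f_\eta$ be the Chevalley generators and put $r_\eta\cdot\lambda=\lambda-\langle\lambda+\rho,\eta^\vee\rangle\eta$. Let $D(\lambda)$ be the set of weights obtained from $\lambda$ by subtracting a sum of simple roots, possibly empty.

The \emph{category $\mathcal O$} consists of the weight modules with finite-dimensional weight spaces whose weights lie in finitely many sets $D(\lambda)$. Its irreducible objects are the quotients $L(\lambda)$ of the Verma modules $M(\lambda)$. For $\mu\in\mathfrak h^*$ we put $L(k,\mu)=L(k\Lambda_0+\mu)$, and $V(\mu)$ denotes the irreducible $\g$-module of highest weight $\mu$. A \emph{singular vector} is a weight vector, possibly zero, which is killed by $\hn_+$. A module is \emph{smooth} if each of its vectors is killed by $\g\otimes t^l$ for all large $l$.

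\subsection{Admissible weights}

A weight $\lambda$ is \emph{admissible} if $\langle\lambda+\rho,\gamma^\vee\rangle\notin-\Z_+$ for every positive real root $\gamma$, and the real coroots on which $\lambda$ is integral have the same $\mathbb Q$-span as the simple coroots.

\begin{Prop}\cite[Theorem 4.1]{KW2}\label{prop-KW}
A $\hg$-module from the category $\mathcal O$ is completely reducible if the highest weights of all its irreducible subquotients are admissible.
\end{Prop}

\subsection{$N(k,0)$ and its quotients as VOA's}

Let $k$ be non-critical, and let $N(k,0)=\U(\g\otimes t^{-1}\C[t^{-1}])\vac$ be the vacuum module of level $k$, with its usual VOA structure. We recall the following from \cite{FZ,LL}. Every smooth $\hg$-module of level $k$ is a weak $N(k,0)$-module, and $\hg$-homomorphisms between such modules commute with the vertex operators $Y(a,x)$. A proper $\hg$-submodule $I$ of $N(k,0)$ is an ideal, and a weak $N(k,0)$-module is a weak module for $N(k,0)/I$ exactly when $Y(a,x)$ vanishes on it for all $a\in I$. This property passes to subquotients. Adding a scalar to the action of $d$ does not change the vertex operators, so we count highest weights modulo $\C\delta$.

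Under the isomorphism $A(N(k,0))\cong\U(\g)$ of \cite{FZ}, Zhu's map is
\[ [X_1(-l_1-1)\cdots X_m(-l_m-1)\vac]=(-1)^{l_1+\dots+l_m}X_m\cdots X_1 \qquad (X_i\in\g,\ l_i\in\Z_+). \]
Let $o(a)$ denote the degree-preserving component of $Y(a,x)$.

\begin{Prop}\cite{FZ,Z}\label{prop-zhu}\hfill
\begin{enumerate}
\item If $v$ is a vector of a weak $N(k,0)$-module and $\hg_+v=0$, then $o(a)v=[a]v$ for all $a\in N(k,0)$.
\item Suppose that a singular vector $v_0$ generates the maximal proper submodule of $N(k,0)$. Then $L(k,\mu)$ is a weak $L(k,0)$-module if and only if $[v_0]V(\mu)=0$.
\end{enumerate}
\end{Prop}

Part (1) is usually stated for the top level of an induced module, and the form above follows from the universal property of induced modules. For part (2), see also \cite[Section 2]{P}.

\section{Affine Lie algebra of type $G_2^{(1)}$}

\subsection{Admissible weights}

From now on $\g$ is of type $G_2$, with short simple root $\alpha$, long simple root $\beta$, and fundamental weights $\omega_1,\omega_2$. Its positive roots are
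\[ \alpha,\quad \beta,\quad \alpha+\beta,\quad 2\alpha+\beta,\quad 3\alpha+\beta,\quad 3\alpha+2\beta . \]
We write $E_{ij},F_{ij}$ for root vectors of $\pm(i\alpha+j\beta)$ and $H_{ij}$ for the coroot of $i\alpha+j\beta$. The third simple root of $\hg$ is $\alpha_0=\delta-3\alpha-2\beta$. We take $f_\alpha=F_{10}(0)$, $f_\beta=F_{01}(0)$ and $f_0=f_{\alpha_0}=E_{32}(-1)$, and we write $r_0=r_{\alpha_0}$.

Throughout, we fix
\[ k\in\{-\tfrac53,-\tfrac43\}+\Z_+,\qquad n=3k+7,\qquad p=3k+12 . \]
Thus $n\ge2$ is an integer, and $p$ is an integer not divisible by $3$. The levels $k=-\frac53,-\frac43,-\frac23$ give $n=2,3,5$.

Consider the short real roots
\[ \gamma_1=\alpha,\qquad \gamma_2=\alpha+\beta,\qquad \gamma_3=\alpha+\beta+\alpha_0=\delta-(2\alpha+\beta). \]
They form a basis of the root lattice, and their sum is $\delta$. To a weight $\lambda$ of level $k$ we attach the triple
\[ x(\lambda)=(x_1,x_2,x_3),\qquad x_i=\langle\lambda+\rho,\gamma_i^\vee\rangle=3(\lambda+\rho,\gamma_i). \]
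Since $(\lambda+\rho,\delta)=k+4$, we have $x_1+x_2+x_3=p$. Moreover,
\begin{equation}\label{eq-coord}
\begin{gathered}
\langle\lambda+\rho,\alpha^\vee\rangle=x_1,\\
\langle\lambda+\rho,\beta^\vee\rangle=\tfrac13(x_2-x_1),\qquad
\langle\lambda+\rho,\alpha_0^\vee\rangle=\tfrac13(x_3-x_2).
\end{gathered}
\end{equation}
So $x(\lambda)$ determines $\lambda$ modulo $\C\delta$. The reflection $r_\beta$ interchanges $\gamma_1$ and $\gamma_2$ and fixes $\gamma_3$, while $r_0$ interchanges $\gamma_2$ and $\gamma_3$ and fixes $\gamma_1$. Their shifted actions permute the $x_i$ in the same way. For example,
\begin{equation}\label{eq-vacuum}
\begin{gathered}
x(k\Lambda_0)=(1,4,n),\\
x(r_0\cdot k\Lambda_0)=(1,n,4),\qquad x(r_\beta r_0\cdot k\Lambda_0)=(n,1,4).
\end{gathered}
\end{equation}

Let $\mathcal S_k$ be the finite set of triples of positive integers with sum $p$ such that
\[ x_i<x_j\quad\text{whenever}\quad i<j\ \text{ and }\ x_i\equiv x_j \pmod 3 . \]

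\begin{Lem}\label{lem-adm}
If $x(\lambda)\in\mathcal S_k$, then $\lambda$ is admissible.
\end{Lem}

\begin{proof}
The positive short real roots are $\gamma_i+l\delta$ and $(l+1)\delta-\gamma_i$ with $l\in\Z_+$. On their coroots, $\lambda+\rho$ takes the values $x_i+lp$ and $(l+1)p-x_i$, which are positive integers. These coroots have the same $\mathbb Q$-span as the simple coroots. The positive long real roots are $\gamma_j-\gamma_i+l\delta$, where $i\neq j$, $l\in\Z_+$, and $l\ge1$ if $i>j$. The corresponding value is $\frac13(x_j-x_i+lp)$. It is positive if $l\geq1$. If $l=0$, it is positive or non-integral by the definition of $\mathcal S_k$.
\end{proof}

\subsection{Complex powers}

Let $\eta$ be $\beta$ or $\alpha_0$, and put $f=f_\eta$. Let $M$ be a smooth $\hg$-module of level $k$ on which $f$ acts injectively. Since $\ad f$ is locally nilpotent, the powers of $f$ form an Ore set in $\U(\hg)$, and $M$ embeds in its localization $M_f=\bigcup_{l\geq0}f^{-l}M$; see \cite[Section 4]{M}.

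Put $T(M)=\C[z]\otimes M_f$. We write $q(z)f^zm$ for $q(z)\otimes m$, and $f^{z+l}m$ for $f^z(f^lm)$ when $l\in\Z$. Let $u\in\U(\hg)$ act $\C[z]$-linearly on $T(M)$ by the finite sum
\begin{equation}\label{eq-action}
u\,f^zm=\sum_{j\ge0}\binom zj f^{z-j}\,\bigl((-\ad f)^ju\bigr)m .
\end{equation}
When $z$ is replaced by $r\in\Z_+$, this is the usual rule for moving $u$ past $f^r$. Hence the maps
\[ \ev_r:T(M)\to M_f,\qquad q(z)f^zm\mapsto q(r)f^rm\qquad(r\in\Z_+) \]
commute with every $u$. An element killed by $\ev_r$ for all large $r$ is zero, because a nonzero polynomial has finitely many roots. Consequently \eqref{eq-action} makes $T(M)$ a $\hg$-module of level $k$. For the same reason, the familiar formulas
\begin{equation}\label{eq-formulas}
\begin{aligned}
h\,f^zm&=f^z\bigl(h-z\,\eta(h)\bigr)m &&(h\in\hh),\\
e_\eta\,f^zm&=f^ze_\eta m+z\,f^{z-1}(h_\eta-z+1)m,\\
e_\zeta\,f^zm&=f^ze_\zeta m &&(\zeta\neq\eta\text{ a simple root})
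\end{aligned}
\end{equation}
hold in $T(M)$, and \eqref{eq-action} and \eqref{eq-formulas} remain true with $z+l$ in place of $z$ for any $l\in\Z$.

For $c\in\C$ we put $T_c(M)=T(M)/(z-c)T(M)$. If $s=c+l$ with $l\in\Z$, we write $f^sm$ for the image of $f^{z+l}m$ in $T_c(M)$. The map $m\mapsto f^sm$ is a linear bijection from $M_f$ to $T_c(M)$.

\begin{Lem}\label{lem-power}\hfill
\begin{enumerate}
\item The module $T(M)$ is smooth. If $a\in N(k,0)$ and $Y(a,x)$ vanishes on $M$, then it vanishes on $T(M)$.
\item Let $m\in M_f$ have weight $\lambda$, put $s=\langle\lambda+\rho,\eta^\vee\rangle$, and let $c\in s+\Z$. Then $f^sm\in T_c(M)$ has weight $r_\eta\cdot\lambda$, and it is singular if and only if $m$ is singular.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) The vectors $f^{z+l}m$ with $m\in M$ and $l\in\Z$ span $T(M)$ over $\C[z]$. The operator $\ad f$ is nilpotent on $\hg$ and lowers the degree in $t$ by at most one. So \eqref{eq-action}, with $z+l$ in place of $z$, shows that $T(M)$ is smooth. Then its quotient $M_f$ is smooth too, and $\ev_r$ commutes with vertex operators. For $r+l\geq0$ the vector $f^{r+l}m$ lies in $M$, whence
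\[ \ev_r\bigl(Y(a,x)f^{z+l}m\bigr)=Y(a,x)f^{r+l}m=0 . \]
Therefore $Y(a,x)f^{z+l}m=0$.

(2) The weight is given by \eqref{eq-formulas}. Since $(h_\eta-s+1)m=0$, the same formulas give $e_\zeta f^sm=f^se_\zeta m$ for all three simple roots $\zeta$.
\end{proof}

\subsection{Singular vectors}

Call $u\in\U(\hn_-)$ \emph{$\lambda$-singular} if it maps the highest weight vector of $M(\lambda)$ to a singular vector. It then maps every singular vector of weight $\lambda$, in any module, to a singular vector. We keep the notation $\eta$ and $f$.

\begin{Lem}\label{lem-step}
Let $\lambda$ have level $k$, and put $s=\langle\lambda+\rho,\eta^\vee\rangle$. Suppose that $u$ is $(r_\eta\cdot\lambda)$-singular of weight $-n\gamma$, where $\langle\gamma,\eta^\vee\rangle=-1$, and that $(\ad f)^{n+1}u=0$. Then
\[ u'=\sum_{j=0}^n\binom sj f^{n-j}\,(-\ad f)^ju \]
is $\lambda$-singular of weight $-n(\gamma+\eta)$.
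\end{Lem}

\begin{proof}
Let $v$ be the highest weight vector of $M(\lambda)$, a module on which $f$ acts injectively. By Lemma \ref{lem-power} (2), the vector $f^sv\in T_s(M(\lambda))$ is singular of weight $r_\eta\cdot\lambda$. Hence $uf^sv$ is singular, and by \eqref{eq-action} it equals $f^{s-n}(u'v)$. The weight $\lambda'=\lambda-n(\gamma+\eta)$ of $u'v$ satisfies $\langle\lambda'+\rho,\eta^\vee\rangle=s-n$. So $u'v$ is singular, again by Lemma \ref{lem-power} (2).
\end{proof}

\begin{Prop}\label{prop-sing}
There is a singular vector $v_k\in N(k,0)$ of weight $k\Lambda_0-n\gamma_3$ such that
\[ v_k\in C\,E_{21}(-1)^n\vac+E_{31}(-1)N(k,0)+E_{32}(-1)N(k,0)\qquad\text{with }C\neq0 . \]
\end{Prop}

\begin{proof}
Put $u_1=f_\alpha^n$ and
\[ u_2=\sum_{j=0}^n\binom{k+2}jf_\beta^{n-j}(-\ad f_\beta)^ju_1,\qquad
u_3=\sum_{j=0}^n\binom{k+1}jf_0^{n-j}(-\ad f_0)^ju_2 . \]
The Serre relations $(\ad f_\beta)^2f_\alpha=(\ad f_0)^2f_\beta=[f_0,f_\alpha]=0$ show that $(\ad f_\beta)^{n+1}u_1=0$, and that $(\ad f_0)^{j+1}$ kills every word in $f_\alpha,f_\beta$ containing $f_\beta$ exactly $j$ times. In particular, $(\ad f_0)^{n+1}u_2=0$.

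By \eqref{eq-vacuum} and $\mathfrak{sl}_2$-theory, $u_1$ is $(r_\beta r_0\cdot k\Lambda_0)$-singular. Lemma \ref{lem-step} with $\eta=\beta$ and $s=\frac13(n-1)=k+2$ shows that $u_2$ is $(r_0\cdot k\Lambda_0)$-singular. The same lemma with $\eta=\alpha_0$ and $s=\frac13(n-4)=k+1$ shows that $u_3$ is $k\Lambda_0$-singular. Thus $v_k=u_3\vac$ is singular of weight $k\Lambda_0-n\gamma_3$.

To find the coefficient, we separate the term $j=n$ in each sum. Since $k\notin\Z$, the binomial coefficients are nonzero. First,
\[ u_2=C_1[f_\beta,f_\alpha]^n+f_\beta\,y,\qquad C_1=(-1)^nn!\binom{k+2}n, \]
where $y$ is a combination of words in $f_\alpha,f_\beta$ containing $f_\beta$ exactly $n-1$ times. Next, $u_3$ is a nonzero multiple of $(\ad f_0)^nu_2$ modulo $f_0\,\U(\hn_-)$. By the Leibniz rule,
\[ (\ad f_0)^nu_2=n!\,C_1\,[f_0,[f_\beta,f_\alpha]]^n+n\,[f_0,f_\beta]\,(\ad f_0)^{n-1}y . \]
The elements $f_0$, $[f_0,f_\beta]$ and $[f_0,[f_\beta,f_\alpha]]$ are nonzero multiples of $E_{32}(-1)$, $E_{31}(-1)$ and $E_{21}(-1)$, respectively. This proves the claim.
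\end{proof}

\subsection{A relation in Zhu's algebra}

We put
\[ \tL=N(k,0)/\U(\hg)v_k . \]
As $v_k$ generates a proper submodule, $L(k,0)$ is a quotient of $\tL$, and every weak $L(k,0)$-module is a weak $\tL$-module. We will see in Theorem \ref{thm-semisimple} that $\tL=L(k,0)$.

\begin{Prop}\label{prop-nil}
If $v$ is a vector of a weak $\tL$-module $M$ and $\hn_+v=0$, then $f_\alpha^nv=0$.
\end{Prop}

\begin{proof}
Let $\U_j\subset\U(\g)$ be the span of the products of at most $j$ elements of $\g$. The vector $v_k$ has degree $n$. So by Proposition \ref{prop-sing}, the element $[v_k]$ lies in $C E_{21}^n+\U_{n-1}E_{31}+\U_{n-1}E_{32}$, and it has weight $n(2\alpha+\beta)$.

The vectors of $M$ killed by $\hg_+$ form a $\g$-module containing $v$. Its annihilator is a two-sided ideal of $\U(\g)$, which contains $[v_k]$ by Proposition \ref{prop-zhu} (1). A two-sided ideal is stable under $\exp(\ad X)$ for each root vector $X$, hence under the standard lifts of the elements of the Weyl group of $\g$. Apply an element taking the short root $2\alpha+\beta$ to $-\alpha$. We obtain $y\in\U_n$ of weight $-n\alpha$ such that $yv=0$ and $F_{10}^n$ has a nonzero coefficient in $y$.

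Expand $y$ in a PBW basis ordered as $\mathfrak n_-,\mathfrak h,\mathfrak n_+$. Since $\alpha$ is simple, the only monomial of weight $-n\alpha$ and length at most $n$ without a factor from $\mathfrak n_+$ is $F_{10}^n$. The other monomials kill $v$, and so $F_{10}^nv=0$.
\end{proof}

\begin{Cor}\label{cor-diag}
Let $M$ be a weak $\tL$-module which is a direct sum of generalized weight spaces for $\hh$, with all weights in one set $D(\nu)$. Then $h_\alpha$ is diagonalizable on $M$.
\end{Cor}

\begin{proof}
The vectors killed by a power of $f_\alpha$ form a submodule $M'$. If $M/M'\neq0$, choose a nonzero vector of maximal generalized weight in it. This vector is killed by $\hn_+$, hence by $f_\alpha^n$. Then its representatives lie in $M'$, a contradiction. So $f_\alpha$ is locally nilpotent on $M$. Also $e_\alpha$ is locally nilpotent and $h_\alpha$ is locally finite. By the PBW theorem, $M$ is a sum of finite-dimensional modules for the $\mathfrak{sl}_2$ spanned by $e_\alpha,h_\alpha,f_\alpha$. On these $h_\alpha$ is diagonalizable.
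\end{proof}

\section{Irreducible modules}

Let $\Sigma_k$ be the set of triples $x(\lambda)$ for which $\lambda$ has level $k$ and $L(\lambda)$ is a weak $\tL$-module. In this section we show that $\Sigma_k=\mathcal S_k$.

\subsection{Three rules for highest weights}

\begin{Prop}\label{prop-rules}
Let $(x_1,x_2,x_3)\in\Sigma_k$.
\begin{enumerate}
\item The entry $x_1$ is a positive integer.
\item If $i\in\{1,2\}$ and $x_{i+1}-x_i\notin3\Z_{>0}$, then the triple obtained by interchanging $x_i$ and $x_{i+1}$ belongs to $\Sigma_k$.
\item We have $x_1-x_2\notin3\Z_+$.
\end{enumerate}
\end{Prop}

\begin{proof}
Let $x(\lambda)=(x_1,x_2,x_3)$, and let $v$ be the highest weight vector of $L=L(\lambda)$.

(1) By Proposition \ref{prop-nil} we have $f_\alpha^nv=0$. Hence $\lambda(h_\alpha)=x_1-1$ lies in $\Z_+$.

(2) Let $\eta=\beta$ if $i=1$ and $\eta=\alpha_0$ if $i=2$, and put $f=f_\eta$. By \eqref{eq-coord}, the number $s=\langle\lambda+\rho,\eta^\vee\rangle$ is not a positive integer, so no power of $f$ kills $v$. The vectors of $L$ killed by a power of $f$ therefore form a proper submodule, and $f$ is injective on $L$. By Lemma \ref{lem-power}, $T_s(L)$ is a weak $\tL$-module containing the nonzero singular vector $f^sv$ of weight $r_\eta\cdot\lambda$. It thus has $L(r_\eta\cdot\lambda)$ as a subquotient.

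(3) Suppose that $x_1=x_2+3m$ with $m\in\Z_+$. By (1) and (2) we have $x_2\ge1$, so $\lambda(h_\alpha)=x_1-1\geq m$. Hence $w=f_\alpha^mv$ is nonzero. Since $\lambda(h_\beta)=-m-1$ and $\alpha(h_\beta)=-1$, we have
\[ e_\beta w=0,\qquad h_\beta w=-w . \]
As in (2), $f=f_\beta$ is injective on $L$. Consider the weak $\tL$-module
\[ Q=T(L)/z^2T(L), \]
and let $\tilde w$ be the image of $f^zw$ in $Q$. By \eqref{eq-formulas} and $\beta(h_\alpha)=-3$,
\[ e_\beta\tilde w=-z^2f^{z-1}w=0,\qquad h_\alpha\tilde w=(x_1-1-2m+3z)\,\tilde w . \]
Since $z\tilde w\neq0$ and $z^2\tilde w=0$, the operator $h_\alpha$ is not diagonalizable on $\U(\hg)\tilde w$. This will contradict Corollary \ref{cor-diag} once we bound the weights of $\U(\hg)\tilde w$.

By \eqref{eq-formulas}, $Q$ is a direct sum of generalized weight spaces, with weights in $D(\lambda)+\Z\beta$, and $\tilde w$ has generalized weight $\lambda-m\alpha$. As $e_\beta\tilde w=0$, the space $\U(\hn_+)\tilde w$ is spanned by the vectors $u\tilde w$, where $u$ is a monomial in positive root vectors other than $e_\beta$. If $u\tilde w\neq0$, then the weight of $u$ has the form $i\alpha+j\beta$ with $i\le m$. So $u$ involves only positive roots of $\g$ other than $\beta$. In each of these the coefficient of $\beta$ is at most that of $\alpha$, whence $j\le m$. Thus all weights of $\U(\hg)\tilde w=\U(\hn_-)\U(\hh)\U(\hn_+)\tilde w$ lie in $D(\lambda+m\beta)$, as required.
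\end{proof}

\subsection{Finiteness of the number of irreducible modules}

\begin{Prop}\label{prop-finite}
We have $\Sigma_k\subseteq\mathcal S_k$.
\end{Prop}

\begin{proof}
We use the three rules of Proposition \ref{prop-rules}. By rule (1), the first entry of every triple in $\Sigma_k$ is a positive integer. Suppose the same is known for the $i$-th entry, where $i\le2$. Then $x_{i+1}$ either exceeds $x_i$ by a positive multiple of $3$, or is the $i$-th entry of a triple in $\Sigma_k$ by rule (2). In both cases it is a positive integer. So all entries are positive integers.

Three integers which are all congruent, or pairwise incongruent, modulo $3$ have a sum divisible by $3$. Since $3\nmid p$, there is exactly one pair $i<j$ with $x_i\equiv x_j\pmod3$. Rule (2) lets us move the remaining entry to the last place, giving a triple in $\Sigma_k$ that begins with $x_i,x_j$. Rule (3) then gives $x_i<x_j$.
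\end{proof}

The set $\mathcal S_k$ is finite, and every weak $L(k,0)$-module is a weak $\tL$-module. We obtain the first main result.

\begin{Thm}\label{thm-main}
Let $k\in\{-\frac53,-\frac43\}+\Z_+$. Up to isomorphism, $L(k,0)$ has finitely many irreducible weak modules from the category $\mathcal O$.
\end{Thm}

\subsection{Semisimplicity of weak modules from the category $\mathcal O$}

\begin{Thm}\label{thm-semisimple}
Let $k\in\{-\frac53,-\frac43\}+\Z_+$. Every weak $L(k,0)$-module from the category $\mathcal O$ is completely reducible. Moreover, $v_k$ generates the maximal proper submodule of $N(k,0)$.
\end{Thm}

\begin{proof}
Let $M$ be a weak $\tL$-module from the category $\mathcal O$. Each irreducible subquotient $L(\lambda)$ of $M$ has $x(\lambda)\in\Sigma_k$, so $\lambda$ is admissible by Proposition \ref{prop-finite} and Lemma \ref{lem-adm}. By Proposition \ref{prop-KW}, $M$ is completely reducible. This applies in particular to $M=\tL$. A completely reducible highest weight module is irreducible, so $\tL=L(k,0)$.
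\end{proof}

\subsection{Classification}

Put
\[ P_k=\{\,m_1\omega_1+m_2\omega_2 \mid m_1,m_2\in\Z_+,\ 2m_1+3m_2\le3k+6\,\}. \]
As in \cite{AL}, an \emph{$L(k,0)$-module} means a weak module which is a direct sum of finite-dimensional $L_0$-eigenspaces, with the eigenvalues bounded below in each coset of $\Z$.

\begin{Thm}\label{thm-class}
Let $k\in\{-\frac53,-\frac43\}+\Z_+$.
\begin{enumerate}
\item The irreducible weak $L(k,0)$-modules from the category $\mathcal O$ are the $3|P_k|$ modules
\[ L(\lambda),\qquad L(r_0\cdot\lambda),\qquad L(r_\beta r_0\cdot\lambda)\qquad(\lambda\in k\Lambda_0+P_k). \]
\item The irreducible $L(k,0)$-modules are the $L(k,\mu)$ with $\mu\in P_k$.
\end{enumerate}
\end{Thm}

\begin{proof}
(1) The set $\mathcal S_k$ consists of the triples $(a,b,c)$, $(a,c,b)$ and $(c,a,b)$, where $a,b,c$ are positive integers with sum $p$ and $b-a\in3\Z_{>0}$. Here $c$ is incongruent to $a$ and $b$ modulo $3$, and all these triples are distinct. For $\mu=m_1\omega_1+m_2\omega_2$ we have
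\[ x(k\Lambda_0+\mu)=(m_1+1,\ m_1+3m_2+4,\ n-2m_1-3m_2). \]
So the triples $(a,b,c)$ correspond exactly to $\mu\in P_k$, and the list in (1) corresponds to $\mathcal S_k$. By Proposition \ref{prop-finite}, no other module occurs.

Conversely, let $\mu\in P_k$. We compare weights as in \cite{AL}. The eigenvalues of $H_{21}$ on $V(\mu)$ have absolute value at most $\mu(H_{21})=2m_1+3m_2<n$, while $[v_k]$ raises them by $2n$. Hence $[v_k]V(\mu)=0$. By Theorem \ref{thm-semisimple} and Proposition \ref{prop-zhu} (2), $L(k,\mu)$ is a weak $L(k,0)$-module. Thus $(a,b,c)\in\Sigma_k$, and Proposition \ref{prop-rules} (2) gives the other two triples.

(2) The lowest $L_0$-eigenspace of an irreducible $L(k,0)$-module is a finite-dimensional $\g$-module killed by $\hg_+$. So the module is $L(k,\mu)$ for a dominant integral $\mu$. Conversely, for such $\mu$ the $L_0$-eigenspaces of $L(k,\mu)$ are finite-dimensional and the eigenvalues are bounded below. By \eqref{eq-coord}, the triples of $\mathcal S_k$ with dominant integral $\mu$ are exactly those of the form $(a,b,c)$.
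\end{proof}

\begin{Rmk}
For the three levels of \cite{AL}, Theorem \ref{thm-class} gives the following highest weights, written as pairs of values on $(H_{10},H_{01})$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|ccc}
k&\mu\in P_k&\lambda&r_0\cdot\lambda&r_\beta r_0\cdot\lambda\\ \hline
-\frac53&0&(0,0)&(0,-\frac23)&(1,-\frac43)\\ \hline
-\frac43&0&(0,0)&(0,-\frac13)&(2,-\frac53)\\
&\omega_1&(1,0)&(1,-\frac43)&(0,-\frac23)\\ \hline
-\frac23&0&(0,0)&(0,\frac13)&(4,-\frac73)\\
&\omega_1&(1,0)&(1,-\frac23)&(2,-\frac43)\\
&2\omega_1&(2,0)&(2,-\frac53)&(0,-\frac13)\\
&\omega_2&(0,1)&(0,-\frac23)&(1,-\frac43)
\end{array}
\]
These are exactly the $3$, $6$ and $12$ possible highest weights found in \cite{AL}. The second column recovers the classification of irreducible $L(k,0)$-modules given there.
\end{Rmk}

\end{document}
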